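\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\H{{\mathcal H}}
\def\I{{\mathcal I}}
\def\F{{\mathscr F}}
\def\diff{{{\rm Diff}^+(S^1)}}
\def\mob{{\textup{\textsf{M\"ob}}}}
\def\Exp{{\rm Exp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Vertex Operator Algebras, Conformal Nets\\ and Point Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpi, Kawahigashi, Longo and Weiner proved that a strongly local vertex operator algebra defines a conformal net, that strong locality can be tested on a generating family of quasi-primary fields, and that the vertex operator algebra can be recovered from the net. We give a short proof of these results which uses neither Tomita--Takesaki theory nor the Bisognano--Wichmann property, and no covariance of the smeared fields except under rotations. The main step is an argument with Fourier series, showing that a bounded operator which commutes with two vertex operators on an interval commutes there with all their $n$-th products. Thus all homogeneous generating families of a simple unitary energy-bounded vertex operator algebra give the same von Neumann algebras, whether or not these satisfy locality.
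\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A unitary chiral conformal field theory can be described by a unitary vertex operator algebra (VOA), whose fields are formal power series, or by a conformal net, whose observables are bounded operators. A general passage between the two descriptions was established by Carpi, Kawahigashi, Longo and Weiner in \cite{CKLW}. The purpose of this paper is to give a shorter and more elementary proof of their main result.

Write $\I$ for the set of non-empty, non-dense open arcs of $S^1$, and $I'$ for the interior of the complement of $I\in\I$. A \emph{conformal net} consists of von Neumann algebras $\A(I)$, $I\in\I$, on a Hilbert space $\H$, a unit vector $\Omega$, and a strongly continuous projective unitary representation $U$ of $\diff$, subject to the following conditions.
\begin{itemize}
\item {\it Isotony and locality.} $\A(I)\subset\A(J)$ if $I\subset J$, and $\A(I')\subset\A(I)'$.
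\item {\it Covariance.} $U(\gamma)\A(I)U(\gamma)^*=\A(\gamma I)$. If $\gamma$ fixes $I$ pointwise, then $U(\gamma)$ commutes with $\A(I)$.
\item {\it Positive energy.} On the M\"obius group $\mob$, $U$ comes from a unitary representation in which rotations have a positive generator.
\item {\it Vacuum.} $\Omega$ is fixed by $\mob$ and is cyclic for $\bigvee_I\A(I)$.
\end{itemize}
The net is \emph{irreducible} if $\bigvee_I\A(I)=B(\H)$.

Let $V$ be a simple unitary VOA with polynomial energy bounds. Its vertex operators can be smeared with smooth functions, giving closed operators $Y(a,f)$ on the completion $\H$ of $V$. For $\F\subset V$, let $\A_\F(I)$ be the von Neumann algebra generated by the $Y(a,f)$ with $a\in\F$ and ${\rm supp}f\subset I$. One calls $V$ \emph{strongly local} if $\A_V(I')\subset\A_V(I)'$ for all $I$. The main result of \cite{CKLW}, contained in Theorems 8.1, 6.8 and 9.2 there, consists of the following three statements.
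\begin{itemize}
\item[(A)] If a family $\F$ of quasi-primary vectors generates $V$, and $\A_\F(I')\subset\A_\F(I)'$ for one $I\in\I$, then $V$ is strongly local and $\A_V=\A_\F$.
\item[(B)] If $V$ is strongly local, then $\A_V$ is an irreducible conformal net. Neither strong locality nor the isomorphism class of $\A_V$ depends on the invariant scalar product.
\item[(C)] If $V$ is strongly local, then its smeared quasi-primary fields are the Fredenhagen--J\"or{\ss} fields \cite{FJ} of $\A_V$, and $V$ can be recovered from $\A_V$.
\end{itemize}

The hardest of these is (A), through which all the examples in \cite{CKLW} are obtained. Its proof there, inspired by Driessler, Summers and Wichmann \cite{DSW}, is based on modular theory. One first shows that $\A_\F$ is a M\"obius covariant net, by a Reeh--Schlieder theorem for polynomials in the fields. One then proves that its modular conjugation is an antilinear automorphism of $V$, and identifies it with the PCT operator by a Bisognano--Wichmann theorem for quasi-primary fields. These two steps rely on the two appendices of \cite{CKLW}. Finally, the Tomita operator and Haag duality show that the remaining fields are affiliated with $\A_\F$.

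The theory has since been developed considerably. It was extended to superalgebras in \cite{CGH}, and Raymond, Tanimoto and Tener \cite{RTT} constructed the net without assuming energy bounds. Tener \cite{Ten} obtained another criterion for locality from the modular theory of standard subspaces. Henriques and Tener \cite{HT1,HT2,HT3} used the semigroup of annuli to show that every irreducible conformal net comes from a strongly local VOA. Sufficient conditions for strong locality, based on (A), were given in \cite{CTW}, and the preprint \cite{OAI} treats all simple unitary strongly rational VOAs. We know of no earlier proof of (A) which avoids modular theory.

\smallskip

Our idea is to follow the algebraic generation of $V$ one product at a time. For large $N$, each field $Y(a_{(n)}b,w)$ is obtained from
$$F(z,w)=(z-w)^NY(a,z)Y(b,w)$$
by differentiating in $z$ and setting $z=w$. If a bounded operator commutes with the fields of $a$ and $b$ on $I$, then it commutes with $F$ on $I\times I$. By the locality axiom, the Fourier coefficients of a matrix element of the commutator lie in two opposite quadrants, and this allows us to restrict to the diagonal. We obtain $\A_\F=\A_V$ for every homogeneous generating family $\F$, without knowing that either side is local. For (B) we derive diffeomorphism covariance directly from rotation covariance and additivity, so that no M\"obius transformation law for fields is needed.

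The key step, Prop.~\ref{products}, is an analogue of Dong's lemma \cite[Lemma 3.2]{Kac} in which one of the three fields is replaced by a bounded operator. Its ingredients are known. For the formula for $n$-th products see e.g.\ \cite[Prop.~3.2]{BM}. The restriction lemma is an elementary case of \cite[Thm.~8.2.4]{Hor}, and the passage from weak to strong commutation comes from \cite{DSW,CKLW}. For the free field, limiting procedures were already used by Langerholc and Schroer \cite{LS} to compare the algebras generated by a field and by its Wick polynomials.

\smallskip

After the preliminaries, we prove (A), (B) and (C) as Thms.~\ref{criterion}, \ref{net} and \ref{back}. Apart from textbook material, we quote only two classical theorems on $\diff$. Both are also used in \cite{CKLW}, and neither enters the proof of (A). For completeness we also derive the results of \cite{CKLW} on tensor products and subalgebras (Cor.~\ref{tensor} and Thm.~\ref{subnets}). Modular theory appears only in the converse half of Thm.~\ref{subnets}, through a standard fact about subnets. We do not revisit the examples and applications in \cite{CKLW}, nor its Thm.~9.3, which is superseded by the work of Henriques and Tener.

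\section{Preliminaries}

\subsection{Unitary vertex operator algebras}

We refer to \cite{Kac} for vertex algebras. Let $V=\bigoplus_nV_n$, $\dim V_n<\infty$, be a VOA with vacuum $\Omega$, conformal vector $\nu$ and vertex operators $Y(a,z)=\sum_na_{(n)}z^{-n-1}$. For $a$ homogeneous of weight $d_a$ put $a_n=a_{(n+d_a-1)}$, and extend this notation linearly in $a$. Thus $a_nV_j\subset V_{j-n}$ and $\nu_n=L_n$. Besides locality we shall use skew symmetry, $Y(a,z)b=e^{zL_{-1}}Y(b,-z)a$, and the product formula
\begin{equation}\label{product}
Y(a_{(n)}b,w)={\rm Res}_z\big((z-w)^nY(a,z)Y(b,w)-(z-w)^nY(b,w)Y(a,z)\big).
\end{equation}
Here $(z-w)^n$ is expanded for $|z|>|w|$ in the first term and for $|w|>|z|$ in the second.

A {\bf unitary} VOA \cite{CKLW,DL} carries a scalar product $(\cdot|\cdot)$, linear in the second variable and with $\|\Omega\|=1$, for which the adjoints of the modes on $V$ are given by
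\begin{equation}\label{adjoint}
a_n^+=(a^\dagger)_{-n},\qquad a^\dagger=e^{L_1}(-1)^{L_0}\theta a.
\end{equation}
The {\bf PCT operator} $\theta$ is an antiunitary involution which preserves all products and fixes $\nu$. Such a scalar product is called normalized and invariant. Since $L_n^+=L_{-n}$, the spaces $V_n$ are mutually orthogonal and vanish for $n<0$.

Recall that a unitary VOA is simple exactly when $V_0=\CC\Omega$. Indeed, $a\in V_0$ gives $\|L_{-1}a\|=0$, so $Y(a,z)$ is constant and commutes with all fields. If $V$ is simple, it is a scalar by Schur's lemma. Conversely, if $V_0=\CC\Omega$, then an ideal containing a homogeneous vector $a$ contains $a_{-d_a}^+a=\|a\|^2\Omega$.

\subsection{Energy bounds and smeared vertex operators}

From now on $V$ is a simple unitary VOA which is {\bf energy-bounded}: for each $a\in V$ there are $M,s,k\geq0$ such that
\begin{equation}\label{bounds}
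\|(L_0+1)^ra_nv\|\leq M(|n|+1)^{s+r}\|(L_0+1)^{k+r}v\|,\qquad n\in\ZZ,\ v\in V,
\end{equation}
holds for $r=0$. By orthogonality of the weight spaces it then holds for all $r\geq0$. Equivalently, the norm of $a_n$ on $V_j$ is bounded by a polynomial in $|n|$ and $j$.

Let $\H$ be the completion of $V$, and let $\H^\infty\subset\H$ be its completion for the family of norms $\|(L_0+1)^r\cdot\|$. For $f=\sum_n\hat f_nz^n\in C^\infty(S^1)$, the series $\sum_n\hat f_na_n$ defines a continuous operator on $\H^\infty$, by Eq.~(\ref{bounds}). It is closable in $\H$ by Eq.~(\ref{adjoint}), and its closure is the {\bf smeared vertex operator} $Y(a,f)$. The space $V$ is a core for it, and
\begin{equation}\label{rotation}
Y(a^\dagger,\bar f)\subset Y(a,f)^*,\qquad e^{itL_0}Y(a,f)e^{-itL_0}=Y(a,f(e^{-it}\cdot)).
\end{equation}

An operator $A\in B(\H)$ {\bf commutes} with a closed operator $X$ if $AX\subset XA$. It is enough to check this on a core for $X$. For $\F\subset V$ and $I\in\I$, the von Neumann algebra $\A_\F(I)$ is defined by specifying its commutant: $A\in\A_\F(I)'$ if and only if $A$ and $A^*$ commute with $Y(a,f)$ for all $a\in\F$ and $f\in C_c^\infty(I)$. By Eq.~(\ref{rotation}), $\A_\F$ is rotation covariant.

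For $A\in B(\H)$ and $\varphi\in C_c^\infty(\RR)$ put
$$A_\varphi=\int\varphi(t)e^{itL_0}Ae^{-itL_0}\,{\rm d}t,\qquad \tilde\varphi(x)=\int\varphi(t)e^{itx}\,{\rm d}t.$$
Then
\begin{equation}\label{smoothing}
A_\varphi v=\tilde\varphi(L_0-n)Av,\qquad v\in V_n,
\end{equation}
and $\tilde\varphi(L_0-n)$ maps $\H$ continuously into $\H^\infty$, because $\tilde\varphi$ decreases rapidly.

\subsection{The group $\diff$}\label{subsectDiff}

The two theorems quoted in the proof of (B) are the following.
\begin{itemize}
\item[$(i)$] \emph{Integration of unitary positive-energy Virasoro representations} \cite{GW,TL}. For real $f$ the operator $Y(\nu,f)$ is self-adjoint. Since $e^{2\pi iL_0}=1$, there is a strongly continuous projective unitary representation $U$ of $\diff$ on $\H$ in which $\Exp(f\frac{\rm d}{{\rm d}\vartheta})$ is represented by $e^{iY(\nu,f)}$. On $\mob$ it comes from the unitary representation generated by $L_0,L_{\pm1}$.
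\item[$(ii)$] \emph{Simplicity} \cite{Ep1,Ep2,Thu}. For $I\in\I$, the group ${\rm Diff}_c(I)$ of diffeomorphisms with compact support in $I$ is simple.
\end{itemize}
The exponentials of vector fields supported in $I$ generate a nontrivial normal subgroup of ${\rm Diff}_c(I)$, hence the whole group. Therefore
\begin{equation}\label{inner}
U(\gamma)\in\A_V(I)\quad\text{for all }\gamma\in{\rm Diff}_c(I).
\end{equation}

\section{Generating families and strong locality}

Using normalized Haar measure, we identify a formal series in one or two variables having polynomially bounded coefficients with a distribution on $S^1$ or $S^1\times S^1$. Multiplication by a Laurent polynomial does not enlarge supports. Neither does the derivative $\partial_z=(iz)^{-1}\partial_\vartheta$, where $z=e^{i\vartheta}$.

Let $A\in B(\H)$ and let $O\subset S^1$ be open. We say that $A$ {\bf commutes with $a\in V$ on $O$} if it commutes with $Y(a,f)$ for all $f\in C_c^\infty(O)$. For $u,v\in V$ put
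$$\omega_{u,v}(X)=(u|AXv)-(X^+u|Av).$$
Here $X$ is any polynomial in smeared vertex operators acting on $\H^\infty$, and $X^+$ is the restriction of $X^*$ to $\H^\infty$. This includes the modes $a_n=Y(a,z^n)$. The functional $\omega_{u,v}$ is linear, and we apply it to formal series coefficientwise.

The first lemma is essentially \cite[Lemma 5.4]{DSW} and \cite[Lemma 6.5]{CKLW}. We include its proof.

\begin{lemma}\label{weak}
$A$ commutes with $a$ on $O$ if and only if, for all $u,v\in V$, the distribution $\sum_n\omega_{u,v}(a_n)z^{-n}$ vanishes on $O$.
\end{lemma}

\begin{proof}
The condition says that
\begin{equation}\label{weakeq}
(u|AY(a,f)v)=(Y(a,f)^*u|Av),\qquad u,v\in V,
\end{equation}
for all $f\in C_c^\infty(O)$, so it is necessary. Assume it, and fix $f$. Small rotations keep ${\rm supp}f$ inside $O$. Hence, by Eq.~(\ref{rotation}), we may replace $A$ by $A_\varphi$ in Eq.~(\ref{weakeq}) whenever $\varphi$ is supported close to $0$. Since $A_\varphi v\in\H^\infty$, this gives $Y(a,f)A_\varphi v=A_\varphi Y(a,f)v$. Let $\varphi$ run through an approximate identity, so that $A_\varphi\to A$ strongly. As $Y(a,f)$ is closed, $Av$ lies in its domain and $Y(a,f)Av=AY(a,f)v$ for every $v$ in the core $V$.
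\end{proof}

The condition in the lemma is linear in $a$ and passes to unions of open sets. In particular, every $\A_\F$ satisfies {\bf additivity}:
$$\A_\F(I)\subset\bigvee_\alpha\A_\F(I_\alpha)\quad\text{whenever}\quad I\subset\bigcup_\alpha I_\alpha.$$

\begin{lemma}\label{diagonal}
Let $T(z,w)=\sum_{p,q}t_{p,q}z^pw^q$ be a distribution vanishing on $O\times O$. Assume that, for some $C\geq0$, we have $t_{p,q}=0$ unless $p,q\geq-C$ or $p,q\leq C$. Then $T(w,w)=\sum_{p,q}t_{p,q}w^{p+q}$ is a distribution vanishing on $O$.
\end{lemma}

\begin{proof}
If $t_{p,q}\neq0$, then $|p|+|q|\leq|p+q|+4C$. Hence the coefficients of $T(w,w)$ are finite sums and grow polynomially. For the same reason, given $f\in C_c^\infty(O)$, the series
$$h(\zeta)=\sum_{p,q}t_{p,q}\hat f_{-p-q}\,\zeta^p,\qquad \zeta\in S^1,$$
converges absolutely and defines a continuous function. For $g\in C^\infty(S^1)$ we have
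$$\int_{S^1}hg=\sum_{p,q}t_{p,q}\,\hat g_{-p}\hat f_{-p-q}=\big\langle T,\,g(z/w)f(w)\big\rangle .$$
If $g$ is supported close to $1$, then $g(z/w)f(w)$ is supported in $O\times O$ and the right-hand side is zero. Thus $\langle T(w,w),f\rangle=h(1)=0$.
\end{proof}

\begin{proposition}\label{products}
If $A$ commutes on $O$ with the homogeneous vectors $a$ and $b$, then it commutes on $O$ with $a_{(n)}b$ for every $n\in\ZZ$.
\end{proposition}

\begin{proof}
By locality there is an integer $N>\max(n,0)$ such that
\begin{equation}\label{F}
F(z,w)=\sum_{p,q}F_{p,q}z^pw^q:=(z-w)^NY(a,z)Y(b,w)=(z-w)^NY(b,w)Y(a,z).
\end{equation}
Put $k=N-n-1$ and write $(z-w)^n=(z-w)^{-k-1}(z-w)^N$ in Eq.~(\ref{product}). The two expansions of $(z-w)^{-k-1}$ differ by $\sum_{p\in\ZZ}\binom pkz^{-p-1}w^{p-k}$, so
\begin{equation}\label{splitting}
Y(a_{(n)}b,w)=\sum_{p,q}\binom pkF_{p,q}\,w^{p+q-k}=\frac1{k!}\,\partial_z^kF(z,w)\Big|_{z=w}.
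\end{equation}
Fix $u,v\in V$, and put $\omega=\omega_{u,v}$ and $T(z,w)=\omega(F(z,w))$. We verify the two hypotheses of Lemma~\ref{diagonal}.

First, the energy bounds show that $\sum_{m,l}\omega(a_mb_l)z^{-m}w^{-l}$ is a distribution. Its value on $f(z)g(w)$ is $\omega(Y(a,f)Y(b,g))$. This is zero for $f,g\in C_c^\infty(O)$, because
$$(u|AY(a,f)Y(b,g)v)=(Y(a,f)^*u|AY(b,g)v)=(Y(b,g)^*Y(a,f)^*u|Av).$$
So the distribution vanishes on $O\times O$. Multiplying by $(z-w)^Nz^{-d_a}w^{-d_b}$, we see that $T$ does too.

Second, since the weights of $V$ are bounded below, the powers of $z$ in $Y(a,z)v$ are bounded below and those in $\sum_ma_{(m)}^+u\,z^{-m-1}$ are bounded above. The same holds for $b$. The first product in Eq.~(\ref{F}) therefore gives a constant $C$ such that $F_{p,q}v=0$ for $q<-C$ and $F_{p,q}^+u=0$ for $p>C$. The second product gives the same with $p$ and $q$ exchanged. After enlarging $C$,
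$$F_{p,q}v=0\ \text{ unless }p,q\geq-C,\qquad F_{p,q}^+u=0\ \text{ unless }p,q\leq C.$$
This is the required condition on $t_{p,q}=\omega(F_{p,q})$.

The last display also shows that, for each power of $w$, the sum in Eq.~(\ref{splitting}) and the sum of the adjoints are finite on every vector of $V$. We may thus apply $\omega$ term by term:
$$\omega\big(Y(a_{(n)}b,w)\big)=\frac1{k!}(\partial_z^kT)(w,w).$$
Both hypotheses of Lemma~\ref{diagonal} pass from $T$ to $\partial_z^kT$, so this distribution vanishes on $O$. Up to a power of $w$ it is the distribution in Lemma~\ref{weak} for the homogeneous vector $a_{(n)}b$, and the claim follows.
\end{proof}

We can now prove (A), in a stronger form.

\begin{theorem}\label{criterion}
Let $V$ be a simple unitary energy-bounded VOA generated by a family $\F$ of homogeneous vectors. Then $\A_\F(I)=\A_V(I)$ for all $I\in\I$. If moreover $\A_\F(I_0')\subset\A_\F(I_0)'$ for one $I_0\in\I$, then $V$ is strongly local.
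\end{theorem}

\begin{proof}
Let $A\in\A_\F(I)'$. The space $V$ is spanned by iterated products of elements of $\F\cup\{\Omega\}$, and these products are homogeneous. By Prop.~\ref{products} and linearity, $A$ and $A^*$ commute on $I$ with every $a\in V$. Thus $\A_\F(I)'\subset\A_V(I)'$, and the opposite inclusion is obvious.

Now let $I_0$ be as in the statement. For distinct $z,w\in S^1$, the arc $(w/z)I_0$ has the same length as $I_0$ and is different from it, so it meets $I_0'$. Hence $(z,w)\in rI_0\times rI_0'$ for some rotation $r$. If $J,K\in\I$ have disjoint closures, the open sets $rI_0\times rI_0'$ therefore cover the compact set $\overline J\times\overline K$. So for all sufficiently short arcs $J_1\subset J$ and $K_1\subset K$, the product $J_1\times K_1$ lies in one of them, and $\A_V(J_1)$ commutes with $\A_V(K_1)$ by rotation covariance. By additivity $\A_V(J)$ commutes with $\A_V(K)$. Letting $J$ and $K$ exhaust $I$ and $I'$, and using additivity again, we get $\A_V(I')\subset\A_V(I)'$.
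\end{proof}

\begin{corollary}\label{tensor}
If $V^\alpha$ and $V^\beta$ are strongly local simple unitary VOAs, then so is $V^\alpha\otimes V^\beta$, and $\A_{V^\alpha\otimes V^\beta}(I)=\A_{V^\alpha}(I)\,\overline\otimes\,\A_{V^\beta}(I)$.
\end{corollary}

\begin{proof}
The tensor product is unitary with one-dimensional weight zero space, hence simple. On vectors of weight $j$, only the terms with $n-j\leq m\leq j$ contribute to $(a\otimes b)_n=\sum_ma_m\otimes b_{n-m}$. This gives energy bounds. The homogeneous vectors $a\otimes\Omega$ and $\Omega\otimes b$ form a generating family, and their smeared fields are the closures of $Y(a,f)\otimes1$ and $1\otimes Y(b,f)$. Now apply Thm.~\ref{criterion}.
\end{proof}

\section{Strongly local vertex operator algebras and conformal nets}

In this section we prove (B). For covariance we factorize a diffeomorphism, as in \cite[Prop.~3.7]{Car}. By additivity it is enough to do so near one point, and then a rotation can take the place of a M\"obius transformation. The comparison of scalar products follows \cite[Prop.~5.19]{CKLW}.

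\begin{theorem}\label{net}
Let $V$ be a strongly local simple unitary VOA. Then $\A_V$, with $\Omega$ and the representation $U$ of Subsect.~\ref{subsectDiff}, is an irreducible conformal net. With any other normalized invariant scalar product, $V$ is again strongly local and gives an isomorphic net.
\end{theorem}

\begin{proof}
Isotony and locality hold by definition, $L_0$ is positive, and $L_0,L_{\pm1}$ annihilate $\Omega$.

Suppose that $A$ commutes with every $\A_V(I)$. By Lemma~\ref{weak} it commutes with every $a\in V$ on all of $S^1$, and so with the closure of every mode. In particular $L_0A\Omega=0$, so $A\Omega=\lambda\Omega$ for some $\lambda\in\CC$. Then $Aa=Aa_{-d_a}\Omega=\lambda a$ for homogeneous $a$, and $A=\lambda1$. This proves irreducibility, and hence cyclicity of $\Omega$.

To prove covariance, let $\gamma\in\diff$ and $z\in I\in\I$, and let $r$ be the rotation with $rz=\gamma z$. Then $\gamma r^{-1}$ preserves the orientation and fixes the point $\gamma z$ of $\gamma I$, so it agrees near that point with some $\gamma_1\in{\rm Diff}_c(\gamma I)$. Thus $\gamma=\gamma_1r\gamma_2$, where $\gamma_2$ is the identity near $z$. Choose an arc $J\ni z$ so short that $\gamma_2\in{\rm Diff}_c(J')$ and $rJ\subset\gamma I$. By Eq.~(\ref{inner}) and locality, $U(\gamma_2)$ commutes with $\A_V(J)$, while $U(\gamma_1)\in\A_V(\gamma I)$. Hence
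$$U(\gamma)\A_V(J)U(\gamma)^*=U(\gamma_1)\A_V(rJ)U(\gamma_1)^*\subset\A_V(\gamma I).$$
As $z$ varies these arcs $J$ cover $I$, so $U(\gamma)\A_V(I)U(\gamma)^*\subset\A_V(\gamma I)$ by additivity. Applying this to $\gamma^{-1}$ gives equality. If $\gamma$ fixes $I$ pointwise, then $\gamma\in{\rm Diff}_c(J')$ whenever $\overline J\subset I$. So $U(\gamma)$ commutes with all such $\A_V(J)$, and hence with $\A_V(I)$.

Finally, let $\{\cdot|\cdot\}$ be another normalized invariant scalar product, with PCT operator $\tilde\theta$. For $a,b\in V_d$, Eq.~(\ref{adjoint}) gives
$$(\theta a|b)\,\Omega=(\theta a)_{-d}^+\,b=\big(e^{L_1}(-1)^{L_0}a\big)_d\,b.$$
The right-hand side does not involve the scalar product, so $\{\tilde\theta a|b\}=(\theta a|b)$. Thus $\{a|b\}=(ga|b)$, where $g=\theta\tilde\theta$ is a VOA automorphism, and $g$ is positive definite on each $V_d$. If $ga=\lambda a$ and $gb=\mu b$, then $g(a_{(n)}b)=\lambda\mu\,a_{(n)}b$. It follows that $h=g^{1/2}$ is also a VOA automorphism, and $\{a|b\}=(ha|hb)$. So the two unitary VOAs are unitarily isomorphic, and $h$ transports energy bounds, smeared fields, local algebras, $\Omega$ and $U$.
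\end{proof}

\section{Recovering the vertex operators}

For homogeneous $a\in V$ and $f\in C^\infty(S^1)$, the identity $Y(a,z)\Omega=e^{zL_{-1}}a$ gives
\begin{equation}\label{a(f)}
Y(a,f)\Omega=a(f):=\sum_{n\geq0}\hat f_{-n-d_a}\frac{L_{-1}^na}{n!}.
\end{equation}
The right-hand side involves only $a$, $f$ and the representation of $\mob$. For $a$ quasi-primary, i.e.\ $L_1a=0$, and $f\in C_c^\infty(I)$, the {\bf Fredenhagen--J\"or{\ss} field} $Y_I(a,f)$ of $\A_V$ is defined in \cite[Sect.~9]{CKLW} as the closure of
\begin{equation}\label{FJmap}
A\Omega\mapsto A\,a(f),\qquad A\in\A_V(I)'.
\end{equation}
We shall not need to know in advance that this map is closable. We first record the usual Reeh--Schlieder argument, which here involves only one field at a time.

\begin{lemma}\label{RS}
For $\F\subset V$ and $I\in\I$, the closure of $\A_\F(I)\Omega$ contains every homogeneous $a\in\F$. In particular $\Omega$ is cyclic for $\A_V(I)$, and it is separating if $V$ is strongly local.
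\end{lemma}

\begin{proof}
The projection $P$ onto this closure belongs to $\A_\F(I)'$ and fixes $\Omega$, so it fixes $Y(a,f)\Omega$ for $f\in C_c^\infty(I)$. For $\xi\perp P\H$, the distribution $\sum_n(\xi|a_n\Omega)z^{-n}$ thus vanishes on $I$ and contains no negative powers of $z$. After convolution with a mollifier of small support, it is the smooth boundary value of a holomorphic function on the disc and vanishes on an arc. By the reflection principle all these convolutions are zero, hence so is the distribution. In particular $(\xi|a)=(\xi|a_{-d_a}\Omega)=0$.
\end{proof}

The next theorem contains (C). The core argument is a shortened form of the one in \cite[Prop.~7.3]{CKLW}.

\begin{theorem}\label{back}
Let $V$ be a strongly local simple unitary VOA, let $a\in V$ be homogeneous and let $f\in C_c^\infty(I)$, $I\in\I$. Then $\A_V(I')\Omega$ is a core for $Y(a,f)$, and $Y(a,f)$ is the closure of the map (\ref{FJmap}). Consequently the net $\A_V$, with its vacuum vector and its representation of $\mob$, determines the unitary VOA $V$.
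\end{theorem}

\begin{proof}
Every $A\in\A_V(I)'$ commutes with $Y(a,f)$, so the map (\ref{FJmap}) is a restriction of $Y(a,f)$. Its domain contains $\A_V(I')\Omega$. For the first two assertions it is therefore enough to approximate each $v\in V_n$, in the topology of $\H^\infty$, by vectors of $\A_V(I')\Omega$.

Choose $J\in\I$ with $\overline J\subset I'$. Choose $\varphi\in C_c^\infty(\RR)$ such that $\tilde\varphi(n)=1$ and $e^{it}J\subset I'$ for $t\in{\rm supp}\,\varphi$. By Lemma~\ref{RS} there are $A_j\in\A_V(J)$ with $A_j\Omega\to v$ in $\H$. Then $(A_j)_\varphi\in\A_V(I')$ and, by Eq.~(\ref{smoothing}),
$$(A_j)_\varphi\Omega=\tilde\varphi(L_0)A_j\Omega\longrightarrow\tilde\varphi(L_0)v=v\quad\text{in }\H^\infty .$$

For the last assertion, $V$ is the algebraic sum of the eigenspaces of $L_0$ in $\H$. The modes $a_n=Y(a,z^n)$ are obtained on $V$ from the closures of the maps (\ref{FJmap}) by a partition of unity. Finally, $\nu$ is the only quasi-primary $b\in V_2$ with $b_{(1)}=L_0$, since for such a vector skew symmetry gives
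\[2\nu=b_{(1)}\nu=L_0b-L_{-1}L_1b+\tfrac12L_{-1}^2L_2b=2b.\qedhere\]
\end{proof}

\section{Unitary subalgebras and covariant subnets}

We finish with the correspondence of \cite[Thms.~7.1 and 7.5]{CKLW}. The argument is a condensed version of the original one, and shows that the preceding results suffice for it.

A {\bf unitary subalgebra} of $V$ is a graded vertex subalgebra $W$ with $a_n^+W\subset W$ for all $a\in W$ and $n\in\ZZ$. A {\bf M\"obius covariant subnet} of a conformal net $\A$ is an isotonous family of von Neumann subalgebras $\B(I)\subset\A(I)$ which is covariant under $U(\mob)$. Let $P_\B$ be the projection onto the closure of $\big(\bigvee_I\B(I)\big)\Omega$.

We use the following standard consequence of Takesaki's theorem \cite{Tak}, see \cite[Lemma 13]{Lon}: for each $A\in\A(I)$ there is $\epsilon(A)\in\B(I)$ with $P_\B AP_\B=\epsilon(A)P_\B$. Since $\Omega$ is separating for $\A(I)$, it implies
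\begin{equation}\label{determined}
\B(I)=\A(I)\cap\{P_\B\}'.
\end{equation}

\begin{theorem}\label{subnets}
Let $V$ be a strongly local simple unitary VOA. Every unitary subalgebra $W\subset V$ is a strongly local simple unitary VOA, whose net is the restriction of $\A_W$ to $\overline W$. The map $W\mapsto\A_W$ is a bijection from the unitary subalgebras of $V$ onto the M\"obius covariant subnets of $\A_V$.
\end{theorem}

\begin{proof}
Let $W$ be a unitary subalgebra and let $P$ be the projection onto $\overline W$. Then $PV=W$, and $P$ commutes with the modes of all $a\in W$, hence with every $\A_W(I)$. By Lemma~\ref{RS}, $\overline W$ is the closure of $\A_W(I)\Omega$. Thus $\A_W$ determines $W$.

Let $a\in W$ be homogeneous and let $b^j$ be the component of $a^\dagger$ in $V_j$. Then $W$ contains $a_n^+\Omega=\sum_{j\leq n}L_{-1}^{n-j}b^j/(n-j)!$ for all $n\geq0$. Since $L_{-1}W\subset W$, induction shows that every $b^j$ lies in $W$. In particular $\theta a$ and $L_1\theta a$ do, and so $P$ commutes with $\theta,L_0,L_{\pm1}$.

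Put $\nu^W=P\nu$. Skew symmetry gives $Y(\nu^W,z)b=PY(\nu,z)b$ for $b\in W$, so $\nu^W_n=L_n$ on $W$ for $n=0,\pm1$. The products $\nu^W_{(j)}\nu^W$, $j=0,1,2,3$, are therefore $L_{-1}\nu^W$, $2\nu^W$, $0$ and a multiple of $\Omega$, and the higher ones vanish. These are the Virasoro relations. Hence $W$, with conformal vector $\nu^W$, is a simple unitary energy-bounded VOA. Its smeared fields are the parts of the $Y(a,f)$ in the reducing subspace $\overline W$. Its local algebras are thus the restrictions of the $\A_W(I)$, and it is strongly local.

Let $A\in\A_W(I)$ and $\gamma\in\mob$. By Thm.~\ref{net} applied to $W$, the operator $U(\gamma)AU(\gamma)^*$ agrees on $\overline W$ with some $B\in\A_W(\gamma I)$. Both lie in $\A_V(\gamma I)$, for which $\Omega$ is separating, so they are equal. Hence $\A_W$ is a M\"obius covariant subnet.

Conversely, let $\B$ be a M\"obius covariant subnet and let $P=P_\B$. As $P$ commutes with $U(\mob)$, the space $W=PV$ is a graded $L_{-1}$-invariant subspace of $V$ containing $\Omega$. Let $a\in W$ be homogeneous and let $f\in C_c^\infty(I)$. Then $Pa(f)=a(f)$ by Eq.~(\ref{a(f)}), so for $A\in\A_V(I')$,
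$$Y(a,f)PA\Omega=Y(a,f)\epsilon(A)\Omega=\epsilon(A)a(f)=PA\,a(f)=PY(a,f)A\Omega .$$
By the core property in Thm.~\ref{back}, $P$ commutes with $a$ on every interval, and hence on $S^1$. It therefore commutes with all $a_n$ and $a_n^+$, so $W$ is a unitary subalgebra. The subnets $\A_W$ and $\B$ have the same projection $P$, and they coincide by Eq.~(\ref{determined}).
\end{proof}

\end{document}
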